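\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand\FS{\operatorname{FSexp}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\SL{\operatorname{SL}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}
\newcommand\vect{\operatorname{Vec}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
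\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Exponent relative to a subcategory]{On the exponent of a fusion
category relative to a subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D$ be a fusion subcategory of an arbitrary integral fusion category
$\C$. We prove that the Frobenius--Schur exponent of $\C$ divides
$\lcm(8,\FS\D)\,[\C:\D]^2$. The square is optimal. In particular, $\exp H$
divides $\lcm(8,\exp K)\,[H:K]^2$ for every Hopf subalgebra $K$ of a
semisimple Hopf algebra $H$.
\end{abstract}

\maketitle

\section{Introduction and main results}

All Hopf algebras and categories in this paper are defined over $\mathbb C$.
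The exponent $\exp H$ of a semisimple Hopf algebra $H$ is the least $N\geq1$
such that $h_{(1)}\cdots h_{(N)}=\epsilon(h)1$ for all $h\in H$
\cite{kashina,eg-exp}. Its study has been guided by the following problem.

\begin{conjecture}\label{conj} (Kashina \cite{kashina}.)
For every semisimple Hopf algebra $H$, $\exp H$ divides $\dim H$.
\end{conjecture}

Integral fusion categories are the representation categories of semisimple
quasi-Hopf algebras. The \emph{Frobenius--Schur exponent} $\FS\C$ of such a
category is the order of the twist of its center \cite{ns-exp}. It equals
$\exp H$ when $\C=\Rep H$. In general it is equal to, or twice, the exponent
defined by Etingof \cite{etingof}.

Etingof and Gelaki proved that $\exp H$ divides $(\dim H)^3$ \cite{eg-exp}, and
Ng and Schauenburg proved that $\FS\C$ divides $(\dim\C)^4$ \cite{ns-exp}; see
\cite{etingof,cps} for modular categories. Sharper results are available when
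$\C$ comes from a finite group $G$. In that case Natale described the exponent
cohomologically and showed that it divides $(\exp G)^2$, hence $(\dim\C)^2$
\cite{natale}. Recently Li proved Conjecture \ref{conj} for group-theoretical
Hopf algebras \cite{li}.

\medbreak For finite groups, Lagrange's theorem has a stronger, relative form:
if $F$ is a subgroup of $G$, then $\exp G$ divides $[G:F]\exp F$. The literal
analogue for Hopf algebras is false. The $8$-dimensional Kac--Paljutkin algebra
has exponent $8$, and it contains a group algebra of index $2$ and exponent $2$.
As far as we know, no bound for $\exp H$ depending only on the exponent and the
index of a Hopf subalgebra was available for general $H$. Our main result gives
such a bound, with no assumption on the structure of the algebras involved.

We call $\D$ a \emph{quotient} of $\C$ if there is a dominant tensor functor
$\C\to\D$. For a fusion subcategory or a quotient we write
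$[\C:\D]=\dim\C/\dim\D$.

\begin{theorem}\label{main}
Let $\C$ be an integral fusion category, and let $\D$ be a fusion subcategory or
a quotient of $\C$. Then
\begin{itemize}
\item[(i)] $\FS\C$ divides $\lcm(8,\FS\D)\,[\C:\D]^2$.
\item[(ii)] If the prime $p$ does not divide $[\C:\D]$, then $\FS\C$ and
$\FS\D$ have the same $p$-part.
\end{itemize}
In particular, $\FS\C$ divides $[\C:\D]^2\FS\D$ whenever the index is odd or
$8$ divides $\FS\D$.
\end{theorem}

The bound in (i) is attained for every value of the index; see Example
\ref{sharp}. Theorem \ref{main} has the following two consequences.

\begin{theorem}\label{main-hopf}
Let $K$ be a Hopf subalgebra or a quotient Hopf algebra of a semisimple Hopf
algebra $H$. Then $\exp H$ divides $\lcm(8,\exp K)\,[H:K]^2$. Moreover, every
prime divisor of $\exp H/\exp K$ divides $[H:K]$.
\end{theorem}

\begin{theorem}\label{main-graded}
Let $G$ be a finite group, and let the integral fusion category $\C$ be a
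$G$-extension or a $G$-equivariantization of a fusion category $\D$. Then
$\FS\C$ divides $\lcm(8,\FS\D)\,(\exp G)^2$.
\end{theorem}

Take $\D=\vect$. Up to a factor dividing $8$, Theorem \ref{main-graded} is then
Natale's bound $(\exp G)^2$, and Theorem \ref{main} extends her bound
$(\dim\C)^2$ to all semisimple quasi-Hopf algebras.

We do not settle Conjecture \ref{conj}. Theorem \ref{main-hopf} does prove it
for every $H$ having a sufficiently large Hopf subalgebra of small exponent
(Corollary \ref{cor-kashina}). It also determines the exponent of every
extension whose kernel and quotient have coprime dimensions (Corollary
\ref{cor-coprime}), which was done for abelian extensions in \cite{natale}.

\medbreak In the group case one lets a cyclic subgroup act on $G/F$. A fusion
category need not have anything like cyclic subgroups, and we use instead a
divisibility theorem for virtual objects. Let $R$ be the Grothendieck ring of
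the center of $\C$. Its characters $\chi_W$ are indexed by the simple objects
$W$ of the center, and we write $\theta_W$ for the twist of $W$.

\begin{theorem}\label{degree}
Let $M\geq1$ and let $x\in R$ have nonzero dimension. Suppose that all the
values $\chi_W(x)$ are rational, and that $\chi_W(x)=0$ unless $\theta_W^M=1$.
Let $p$ be a prime, and assume that $p\mid M$ if $p$ is odd and that $8\mid M$
if $p=2$. Then
$$v_p(\FS\C)\leq v_p(M)+2v_p(\dim x).$$
\end{theorem}

The proof is a descent. It is modelled on the operation
$x\mapsto(x^p-\psi^px)/p$ on a character ring \cite{atiyah,joyal}, which lowers
$v_p(\dim x)$ by one when this valuation is positive. In place of the Adams
operation $\psi^p$ we use traces of rotations of tensor powers. Congruences for
such traces underlie the Cauchy theorem of Kashina, Sommerh\"auser and Zhu
\cite{ksz}. Their relation with the modular group is due to Sommerh\"auser and
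Zhu \cite{sz} and to Ng and Schauenburg \cite{ns-cong}. The main point here is
that, after projecting to suitable eigenspaces of the twist, each step of the
descent multiplies $M$ by at most $p^2$.

\medbreak Sections \ref{modular} and \ref{rotations} collect what we need on the
modular representation and on rotation operators. Section \ref{descent} contains
the descent and the proof of Theorem \ref{degree}. The remaining results are
proved in Section \ref{applications}.

\section{Exponent and the modular representation}\label{modular}

Let $\C$ be an integral fusion category of dimension $n$, with the spherical
structure whose dimensions are the Frobenius--Perron dimensions
\cite[Section 8]{eno}. Its center $\Z=\Z(\C)$ is an integral modular category of
dimension $n^2$ \cite{mueger}. Let $N=\FS\C$ be the order of its twist $\theta$.

Let $I:\C\to\Z$ be adjoint to the forgetful functor. By
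\cite[Theorem 4.1]{ns-exp}, the Frobenius--Schur indicators of $V\in\C$ satisfy
\begin{equation}\label{indicator}
n\,\nu_j(V)=\tr\theta^j_{I(V)} .
\end{equation}
Since $\dim I(V)=n\dim V$ and dimensions are positive, $N$ divides $j$ if and
only if $\nu_j(V)=\dim V$ for all simple $V\in\C$.

\medbreak The letters $X,Y,W$ will denote simple objects of $\Z$, and
$d_X=\dim X$. We write $\langle X,y\rangle$ for the coefficient of $X$ in
$y\in R\otimes\mathbb C$, and $L_y$ for multiplication by $y$.

Let $s_{XY}$ be the trace of the double braiding on $X^*\otimes Y$. The matrix
$S=s/n$ is symmetric and unitary. The characters of $R$ are
$\chi_W(X)=s_{XW}/d_W$, with $\chi_\one=\dim$, and the corresponding primitive
idempotents are
\begin{equation}\label{idem}
\varepsilon_W=\kappa_W^{-2}\sum_X\chi_W(X^*)X=\kappa_W^{-1}S^{-1}W,
\qquad \kappa_W=n/d_W .
\end{equation}
Each $\kappa_W$ is an integer, since $\kappa_W^2=\sum_X|\chi_W(X)|^2$ is an
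algebraic integer. Put
$$\fs=\mat0{-1}10,\quad \ft=\mat1101,\quad \fu=\mat1011,\quad
\fd_l=\mat l00{l^{-1}}.$$
We use the following two known results.

\begin{itemize}
\item[(a)] (\cite[Proposition 5.7, Theorem 6.7]{ns-cong}.) Sending $\fs$ to $S$
and $\ft$ to $\operatorname{diag}(\theta_X)$ defines a linear action of
$\SL_2(\Zz/N)$ on $R\otimes\mathbb C$, by matrices with entries in
$\Q(\zeta_N)$.
\item[(b)] (Galois symmetry, \cite[Theorem II]{dln}.) For
$l\in(\Zz/N)^\times$, the element $\fd_l$ acts by $\sigma_l(S)S^{-1}$, where
$\sigma_l(\zeta_N)=\zeta_N^l$. This is a signed permutation matrix.
\end{itemize}

We denote a group element and its action by the same letter. From \eqref{idem}
and $\fu=\fs^{-1}\ft^{-1}\fs$ we get
\begin{equation}\label{basic}
\fs L_y\fs^{-1}W=\chi_W(y)W,\qquad
\fu\,\varepsilon_W=\theta_W^{-1}\varepsilon_W,\qquad
\dim y=n\langle\one,\fs y\rangle .
\end{equation}
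Thus $\fu$ acts as multiplication by an element of dimension $1$.

\begin{lemma}\label{torus}
The operator $\fd_l$ permutes the simple objects, preserves dimensions, and is a
ring automorphism of $R$. For $x\in R$ we have
$$\sigma_l(\chi_W(x))=\chi_W(\fd_l^{-1}x)=\chi_{\fd_l^{-1}W}(x).$$
In particular, $\fd_lx=x$ if all the values $\chi_W(x)$ are rational.
\end{lemma}

\begin{proof}
The vector $S\one$ has positive rational entries $d_X/n$, so it is fixed by
$\fd_l$. Hence all the signs in (b) are positive and dimensions are preserved.
Transposing $\sigma_l(S)=\fd_lS$ gives $\sigma_l(S)=S\fd_l^{-1}$. These two
identities give the displayed formula. The formula shows that $\fd_l$ is a ring
automorphism, because the $\chi_W$ separate the elements of $R$.
\end{proof}

\section{Rotation operators}\label{rotations}

Let $\gamma=(q,r)\in(\Zz/N)^2$ be a primitive vector, regarded as a column.
Choose $g\in\SL_2(\Zz/N)$ with second column $\gamma$, and put
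$$x_\gamma=gL_xg^{-1},\qquad x\in R\otimes\mathbb C .$$
This does not depend on $g$, because $\fu$ commutes with $L_x$. It is linear in
$x$, and $hx_\gamma h^{-1}=x_{h\gamma}$ for all $h\in\SL_2(\Zz/N)$.

The next proposition restates the equivariance of the generalized
Frobenius--Schur indicators \cite{ns-cong}. Barter, Jones and Tucker \cite{bjt}
used this equivariance to compute eigenvalues of rotations and braids.

\begin{proposition}\label{rotation}
Let $V$ be an object of $\Z$ and let $r\geq1$. For simple $X,Y$ there is an
operator $E$ on $\Hom(X,V^{\otimes r}\otimes Y)$ such that
$E^r=\theta_X\theta_Y^{-1}\id$ and, for every integer $q$,
$$\tr E^q=\langle X,(V^j)_{(q/j,\,r/j)}Y\rangle,\qquad j=\gcd(q,r).$$
\end{proposition}

\begin{proof}
We apply \cite[Section 2 and Theorem 5.4]{ns-cong} to the spherical category
$\Z$. For a simple object $U$ of the center of $\Z$, these results provide an
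operator $E$ on $\Hom_\Z(U,V^{\otimes r})$ with $E^r=\theta_U^{-1}$. The traces
$\nu^U_{r,q}(V)=\tr E^q$, extended linearly in $U$, satisfy
$$\nu^U_{jr,jq}(V)=\nu^U_{r,q}(V^{\otimes j}),\qquad
\nu^U_{(1,0)h}(V)=\nu^{\tilde hU}_{1,0}(V).$$
Here $h\in\SL_2(\Zz)$, and $\tilde h$ is obtained from $h$ by changing the signs
of the off-diagonal entries.

The center of $\Z$ is $\Z^{\rm rev}\boxtimes\Z$ \cite{mueger}, and the modular
representation of $\Z^{\rm rev}$ is the complex conjugate of that of $\Z$. Take
$U=X\boxtimes Y^*$. Then $\theta_U^{-1}=\theta_X\theta_Y^{-1}$ and
$\Hom_\Z(U,V^{\otimes r})\simeq\Hom(X,V^{\otimes r}\otimes Y)$.

The matrix $(\nu^{X\boxtimes Y^*}_{1,0}(V))_{X,Y}$ is $L_V$. If $h$ has first
row $(r,q)$, it follows by unitarity that the matrix
$(\nu^{X\boxtimes Y^*}_{r,q}(V))_{X,Y}$ is $\tilde h^{-1}L_V\tilde h$. The
second column of $\tilde h^{-1}$ is $(q,r)$. This proves the formula for $j=1$,
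and the first identity above gives the general case.
\end{proof}

Every primitive vector modulo $N$ lifts to a pair of coprime integers with
$r\geq1$. Hence, for $x\in R$, the matrix entries of $x_\gamma$ are algebraic
integers in $\Q(\zeta_N)$.

\begin{lemma}\label{unknot}
If $q$ is invertible modulo $N$, then
$\dim(x_{(q,r)}\one)=\dim(\ft^{qr}x)$.
\end{lemma}

\begin{proof}
Put $j=r/q\in\Zz/N$ and $y=\fd_q^{-1}x$. The matrix $\fu^j\fs^{-1}\fd_q^{-1}$
has second column $(q,r)$, so $x_{(q,r)}=\fu^j\fs^{-1}L_y\fs\fu^{-j}$. Using
\eqref{basic} and $\fs\fu^{-j}=\ft^j\fs$, we find
$$\dim(x_{(q,r)}\one)=n\langle\one,\,y\cdot\ft^j\fs\one\rangle
=\Big\langle\one,\,y\sum_Xd_X\theta_X^jX\Big\rangle=\dim(\ft^jy).$$
Finally $\ft^j\fd_q^{-1}=\fd_q^{-1}\ft^{qr}$, and $\fd_q$ preserves dimensions.
\end{proof}

\section{Descent at a prime}\label{descent}

Fix a prime $p$ and write $N=N_pN'$, where $N_p$ is the $p$-part of $N$. Fix an
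embedding $\overline\Q\subset\overline\Q_p$. Let $\Oo$ be the valuation ring of
$\overline\Q_p$, with maximal ideal $\fm$. We work in $R\otimes\overline\Q_p$,
with the lattice $\Lambda=R\otimes\Oo$.

The group $\Gamma=\SL_2(\Zz_p)$ acts through the first factor of
$$\SL_2(\Zz/N)=\SL_2(\Zz/N_p)\times\SL_2(\Zz/N').$$
We write $t,u,d_l$ for the matrices $\ft,\fu,\fd_l$ \emph{regarded as elements
of $\Gamma$}. Thus $tX=\theta_{X,p}X$ and
$u\varepsilon_W=\theta_{W,p}^{-1}\varepsilon_W$, where $\theta_{X,p}$ is the
$p$-primary component of $\theta_X$. Every upper triangular element of $\Gamma$
fixes $\one$.

Let $P_\zeta$ be the projection onto the $\zeta$-eigenspace of $t$. It preserves
$R$ and $\Lambda$, although $\Gamma$ in general does not.

\subsection{Elements of level $m$}
Call a power $m$ of $p$ \emph{admissible} if $m\geq p$ for odd $p$, and $m\geq8$
for $p=2$. Put $m_*=m$ for odd $p$, and $m_*=m/2$ for $p=2$. For admissible $m$,
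\begin{equation}\label{squares}
\{l^2:\ l\in1+m_*\Zz_p\}=1+m\Zz_p .
\end{equation}
Define
$$\Lambda_m=\{x\in\Lambda:\ u^mx=x,\ \ d_lx=x\text{ for all units }
l\equiv1 \bmod m_*\}.$$
For odd $p$ we use this definition also when $m=1$. The condition $u^mx=x$ says
that $\chi_W(x)=0$ unless $\theta_{W,p}^m=1$. So $\Lambda_m$ is closed under
multiplication, and $\Lambda_m\subseteq\Lambda_{pm}$.

Since $\fd_l\ft\fd_l^{-1}=\ft^{l^2}$, the set of $W$ with $\theta_{W,p}^m=1$ is
stable under all $\fd_l$. By Lemma \ref{torus}, the subspace spanned by
$\Lambda_m$ is therefore defined over $\Q$. Hence $\Lambda_m$ is spanned over
$\Oo$ by $\Lambda_m\cap R$. It contains $\sum_Xd_XX=n^2\varepsilon_\one$, so
$$s(m)=\min\{v_p(\dim x):\ x\in\Lambda_m\}$$
is a nonnegative integer. The minimum is attained on $\Lambda_m\cap R$.

\begin{lemma}\label{average}
Let $\Delta\subseteq\Gamma$ be an open subgroup containing $t^e$, where $e$ is a
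power of $p$. Let $\psi$ be a character of $\Delta$ with open kernel, and let
$w\in R\otimes\overline\Q_p$. Suppose that $\Delta=t^{e\Zz_p}\Delta_w$, where
$\Delta_w$ is the stabilizer of $w$ in $\ker\psi$. Then the projection $w'$ of
$w$ onto the $\psi(t^e)$-eigenspace of $t^e$ satisfies $gw'=\psi(g)w'$ for all
$g\in\Delta$.
\end{lemma}

\begin{proof}
The vector $\psi(g)^{-1}gw$ depends only on the class of $g$ in the finite set
$\Delta/\Delta_w$. Both $\Delta$ and $t^{e\Zz_p}$ act transitively on this set.
So its average over $t^{e\Zz_p}$, which is $w'$, equals its average over
$\Delta$.
\end{proof}

\begin{lemma}\label{projection}
Let $m$ be admissible, let $e$ be a power of $p$, and let $\eta^m=1$. The
projection onto the $\eta$-eigenspace of $t^e$ preserves $\Lambda_m$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the group of all
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ with
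$$b\equiv0\bmod e,\qquad c\equiv0\bmod m,\qquad a\equiv d\equiv1\bmod m_* .$$
On $\Delta$ we have $ad\equiv d^2\equiv1\bmod m$. Therefore, for
$g,g'\in\Delta$,
$$\frac{ab'+bd'}{cb'+dd'}\equiv\frac bd+\frac ad\cdot\frac{b'}{d'}
\equiv\frac bd+\frac{b'}{d'}\pmod{em}.$$
Hence $\psi(g)=\eta^{b/(ed)}$ is a character of $\Delta$, with
$\psi(t^e)=\eta$.

The lower triangular elements of $\Delta$ lie in $\ker\psi$, and $\Lambda_m$ is
precisely the set of their fixed vectors in $\Lambda$. Since $t^{-b/d}g$ is
lower triangular, Lemma \ref{average} applies to every $w\in\Lambda_m$. The
projection preserves $\Lambda$, so the claim follows.
\end{proof}

\subsection{A substitute for the Adams operation}
For $0\leq i<p$ define linear maps $\Psi_i(x)=x_{\gamma_i}\one$, where
\begin{align*}
\gamma_0&\equiv(0,1)\bmod N_p,&\gamma_0&\equiv(p^{-1},0)\bmod N',\\
\gamma_i&\equiv(i,p)\bmod N_p,&\gamma_i&\equiv(1,0)\bmod N'\qquad(0<i<p).
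\end{align*}
By Section \ref{rotations} they preserve $\Lambda$. Since
$t^jx_\gamma\one=x_{t^j\gamma}\one$, Lemma \ref{unknot} gives
\begin{equation}\label{dims}
\dim(t\,\Psi_0x)=\dim(tx),\qquad
\dim(t^j\Psi_ix)=\dim(t^{p(i+jp)}x)\quad(0<i<p).
\end{equation}
For each root of unity $\zeta$ of $p$-power order choose a $p$th root
$\lambda(\zeta)$, with $\lambda(1)=1$. Put
$\lambda(t)=\sum_\zeta\lambda(\zeta)P_\zeta$.

\begin{lemma}\label{congruence}
For every $x\in R\otimes\Zz_p$,
$$\Psi_0(x^p)+\sum_{i=1}^{p-1}\lambda(t)^{-i}\Psi_i(x)\in p\Lambda .$$
\end{lemma}

\begin{proof}
Modulo $p\Lambda$ this expression depends only on $x$ modulo $p$. So we may
assume that $x$ is the class of an object $V$.

Choose $r\geq1$ with $r\equiv1\bmod pN_p$ and $r\equiv0\bmod N'$. Let $E$ be the
operator on $\Hom(X,V^{\otimes pr})$ given by Proposition \ref{rotation}. Since
$E^{pr}=\theta_X$, we can write $E=E_1E_2$ with commuting factors of orders
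dividing $pN_p$ and $rN'$, respectively. Then $E_1^p=\theta_{X,p}$.

Choose integers $q_i$ with $q_i\equiv i\bmod pN_p$ and $q_i\equiv1\bmod rN'$, so
that $E^{q_i}=E_1^iE_2$. For $0<i<p$ we have $\gcd(q_i,pr)=1$ and
$(q_i,pr)\equiv\gamma_i\bmod N$. For $i=0$ we have $\gcd(q_0,pr)=p$ and
$(q_0/p,r)\equiv\gamma_0\bmod N$. Hence the coefficient of $X$ in our expression
is
$$\sum_{i=0}^{p-1}\lambda^{-i}\tr(E_1^iE_2)
=p\,\tr\big(E_2|_{\ker(E_1-\lambda)}\big),\qquad
\lambda=\lambda(\theta_{X,p}).$$
The last trace is a sum of roots of unity.
\end{proof}

\begin{lemma}\label{level}
Let $m$ be admissible, or let $m=1$ and $p$ be odd. Let $x\in\Lambda_m$. Then
\begin{itemize}
\item[(i)] $\Psi_0x\in\Lambda_m$;
\item[(ii)] $P_\zeta\Psi_ix\in\Lambda_{p^2m}$ whenever $0<i<p$ and $\zeta^m=1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u^jL_x=L_x$ for $j\in m\Zz_p$. Also, $L_x$ commutes with every lower
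triangular element of $\Gamma$ whose diagonal entries are $\equiv1\bmod m_*$.
The operator $x_{\gamma_0}$ is conjugate to $L_x$ by an element of
$\SL_2(\Zz/N')$, so it has the same two properties. This proves (i).

For (ii), put $w=\Psi_ix=gL_xg^{-1}\one$, where $g$ has second column
$\gamma_i$. For $j\in m\Zz_p$ and $l\equiv1\bmod pm_*$, consider the following
elements of $\Gamma$:
$$\tau_j=\mat{1+jip}{-ji^2}{jp^2}{1-jip},\qquad
\beta_l=\mat{l^{-1}}{i(l-l^{-1})/p}0l .$$
The element $\tau_j$ acts as $gu^jg^{-1}$, so it fixes $w$. The element
$\beta_l$ multiplies the column $(i,p)$ by $l$. Hence $g^{-1}\beta_lg$ is lower
triangular with diagonal $(l^{-1},l)$, and $\beta_l$ commutes with $gL_xg^{-1}$.
Being upper triangular, $\beta_l$ fixes $\one$, and so it also fixes $w$.

Let $\Delta\subseteq\Gamma$ be defined by $c\equiv0\bmod p^2m$ and
$a\equiv d\equiv1\bmod pm_*$. As in the proof of Lemma \ref{projection}, the
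formula $\zeta^{b/d}$ defines a character $\psi$ of $\Delta$; it is trivial if
$m=1$. The elements $\tau_j$ and $\beta_l$ lie in $\ker\psi$, because they lie
in $\Delta$ and their upper right entries are divisible by $m$.

Let $h\in\Delta$ have bottom row $(c,d)$. Put
$$l=d+ic/p\equiv1\bmod pm_*,\qquad j=c/(lp^2)\in m\Zz_p .$$
The bottom row of $\beta_l\tau_j$ is $l(jp^2,1-jip)=(c,d)$, so
$h\in t^{\Zz_p}\beta_l\tau_j$. By Lemma \ref{average}, $P_\zeta w$ is fixed by
$\ker\psi$. This kernel contains $u^{p^2m}$ and all $d_l$ with
$l\equiv1\bmod pm_*$.
\end{proof}

\subsection{The descent step}

\begin{proposition}\label{step}
If $m$ is admissible and $s(m)\geq1$, then $s(p^2m)\leq s(m)-1$.
\end{proposition}

\begin{proof}
Put $s=s(m)$, and suppose on the contrary that
\begin{equation}\label{contrary}
\dim y\in p^s\Oo\qquad\text{for all }y\in\Lambda_{p^2m}.
\end{equation}
Let $P=\sum_{\zeta^m=1}P_\zeta$. We first claim that
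\begin{equation}\label{twists}
\dim(t^jy)\equiv\dim(Py)\pmod{p^s\fm},\qquad y\in\Lambda_m,\ j\in\Zz .
\end{equation}
Write $f(\zeta)=\dim(P_\zeta y)$, so that
$\dim(t^jy)=\sum_\zeta\zeta^jf(\zeta)$. If $\zeta^m=1$, then
$f(\zeta)\in p^s\Oo$ by Lemma \ref{projection}, while $\zeta\equiv1\bmod\fm$.
So these terms contribute $\dim(Py)$ modulo $p^s\fm$.

Now let $\zeta$ have order $pem$, where $e\geq1$ is a power of $p$. The operator
$d_l$ preserves dimensions, satisfies $d_ltd_l^{-1}=t^{l^2}$, and fixes $y$ when
$l\equiv1\bmod m_*$. By \eqref{squares}, $f$ is therefore constant on the coset
$\zeta\mu_{pe}$, where $\mu_{pe}$ is the group of $pe$-th roots of unity.

The projection of $y$ onto the $\zeta^e$-eigenspace of $t^e$ thus has dimension
$ef(\zeta)$. It lies in $\Lambda_{pm}$, by Lemma \ref{projection} applied to
$pm$. So $ef(\zeta)\in p^s\Oo$ by \eqref{contrary}. The sum of $\xi^jf(\xi)$
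over $\xi\in\zeta\mu_{pe}$ is either $0$ or $\zeta^jpef(\zeta)$, and hence lies
in $p^{s+1}\Oo$. Such cosets partition the $p$-power roots of unity of order
greater than $m$. This proves \eqref{twists}.

\medbreak Choose $x\in\Lambda_m\cap R$ with $v_p(\dim x)=s$. By \eqref{twists}
with $j=0$, some $P_\xi x$ with $\xi^m=1$ has the same properties. We may
therefore assume that $tx=\xi x$. Put
$$z=\frac1p\,P\Big(\Psi_0(x^p)+\sum_{i=1}^{p-1}\lambda(t)^{-i}\Psi_i(x)\Big).$$
By Lemmas \ref{congruence}, \ref{level} and \ref{projection}, $z$ belongs to
$\Lambda_{p^2m}$. We compute its dimension.

Both $x^p$ and $\Psi_0(x^p)$ lie in $\Lambda_m$. So \eqref{twists} and
\eqref{dims} give, modulo $p^s\fm$,
$$\dim(P\Psi_0(x^p))\equiv\dim(t\,\Psi_0(x^p))=\dim(t(x^p))
\equiv(\dim x)^p\equiv0 .$$
The last congruence holds because $s\geq1$.

For $0<i<p$, formula \eqref{dims} reads
$\dim(t^j\Psi_ix)=\xi^{pi}(\xi^{p^2})^j\dim x$ for all $j$. Since
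$P\lambda(t)^{-i}$ is a polynomial in $t$, we obtain
$$\dim(P\lambda(t)^{-i}\Psi_ix)=\lambda(\xi^{p^2})^{-i}\xi^{pi}\dim x
\equiv\dim x\pmod{p^s\fm}.$$
Therefore $p\dim z\equiv(p-1)\dim x\pmod{p^s\fm}$. This gives
$v_p(\dim z)=s-1$, which contradicts \eqref{contrary}.
\end{proof}

\subsection{Elements of dimension prime to $p$}
The ring $R\otimes\Zz_p$ is a finite product of local rings. Let $e_0$ be the
identity element of the factor through which
$\dim:R\otimes\Zz_p\to\Zz_p$ factors. Part (i) of the next proposition is an
analogue of Osima's theorem that the block idempotents of a finite group are
supported on $p$-regular elements.

\begin{proposition}\label{unit}
\begin{itemize}
\item[(i)] The operator $L_{e_0}$ commutes with $\Gamma$.
\item[(ii)] Let $m$ be any power of $p$. If some $x\in R$ satisfies $u^mx=x$ and
$p\nmid\dim x$, then $N_p$ divides $m$.
\end{itemize}
\end{proposition}

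\begin{proof}
(i) The image of $\Gamma$ is generated by $t$ and $u$, and $L_{e_0}$ commutes
with $u$. So it suffices to prove that $\langle X,e_0Y\rangle=0$ when
$\theta_{X,p}\neq\theta_{Y,p}$.

Choose an object $V$ whose class is congruent to $e_0$ modulo $p$. Then
$V^{p^j}$ tends to $e_0$ in $R\otimes\Zz_p$. Consider the operator $E$ of
Proposition \ref{rotation} on $\Hom(X,V^{\otimes p^j}\otimes Y)$. The traces of
its powers lie in $\Q(\zeta_N)$, hence so do the coefficients of its
characteristic polynomial. Since $E^{p^j}=\theta_X\theta_Y^{-1}$, every
eigenvalue is a root of unity of order divisible by $p^{j+1}$. For large $j$ its
degree over $\Q(\zeta_N)$ is divisible by $p^{j+1}/N_p$. Thus $p^{j+1}/N_p$
divides $\langle X,V^{p^j}Y\rangle$, and we let $j$ tend to infinity.

(ii) The element $e_0x$ is a unit of the local ring $e_0(R\otimes\Zz_p)$. Hence
$e_0$ is a multiple of $x$, and $u^me_0=e_0$. By \eqref{basic}, the operator
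$\Pi=\fs L_{e_0}\fs^{-1}$ is the projection onto the span of those $W$ with
$\chi_W(e_0)=1$. Consequently $\Pi\one=\one$ and $t^m\Pi=\Pi$.

The image of $\Gamma$ is normal in $\SL_2(\Zz/N)$, so $\Pi$ commutes with
$\Gamma$ by (i). Thus $t^m$ fixes $g\one=\Pi g\one$ for every $g\in\Gamma$. As
$u^{-1}$ is conjugate to $t$ in $\Gamma$, we get $u^m\one=\one$. Since
$\one=\sum_W\varepsilon_W$, this means that $\theta_{W,p}^m=1$ for all $W$.
\end{proof}

\begin{corollary}\label{bound}
If $m$ is admissible, then $N_p$ divides $p^{2s(m)}m$.
\end{corollary}

\begin{proof}
Repeated use of Proposition \ref{step} gives $s(p^{2s(m)}m)=0$. Now apply
Proposition \ref{unit} (ii).
\end{proof}

\subsection*{Proof of Theorem \ref{degree}}
The $p$-part $m$ of $M$ is admissible, and $x\in\Lambda_m$ by Lemma \ref{torus}.
Hence $s(m)\leq v_p(\dim x)$, and Corollary \ref{bound} applies. \qed

\section{Exponent of integral fusion categories}\label{applications}

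The role of the permutation character on $G/F$ will be played by a commutative
algebra in the center. Let $A\in\Z$ be a connected \'etale algebra \cite{dmno}
with $\theta_A=\id$, and put $k=\dim A$. The category $\Z_A^0$ of local
$A$-modules is modular, of dimension $n_0^2$ with $n_0=n/k$. Its twist is
inherited from $\Z$, and a local module $U$ has dimension $d_U^0=\dim_\Z(U)/k$.
Moreover, the forgetful map from its Grothendieck group to $R$ intertwines the
normalized $S$-matrices \cite[Theorems 4.1 and 4.5]{ko}.

The numbers $n_0$ and $d_U^0$ are rational algebraic integers, hence integers.
Applying the intertwining relation to the unit object of $\Z_A^0$ gives
\begin{equation}\label{branch}
\chi_W(A)=\frac{\kappa_W}{n_0}\sum_Ud_U^0\,\dim\Hom_\Z(W,U),
\end{equation}
where $U$ runs over the simple local modules.

\begin{theorem}\label{etale}
Let $N_0$ be the order of the twist of $\Z_A^0$. Then $N_0$ divides $N$, and $N$
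divides $\lcm(8,N_0)\,k^2$. If $p\nmid k$, then $v_p(N)=v_p(N_0)$.
\end{theorem}

\begin{proof}
The twist is inherited, so $N_0$ divides $N$. By \eqref{branch}, the values
$\chi_W(A)$ are rational, and they vanish unless $\theta_W^{N_0}=1$. Fix a prime
$p$.

If $p\nmid k$, Proposition \ref{unit} (ii) gives $v_p(N)\leq v_p(N_0)$. If $p=2$
or $p\mid N_0$, we apply Theorem \ref{degree} with $x=A$ and $M=\lcm(8,N_0)$.

It remains to treat an odd prime $p$ with $p\mid k$ and $p\nmid N_0$. The
Frobenius--Schur exponent of the integral modular category $\Z_A^0$ is $N_0$,
and it has the same prime divisors as the dimension $n_0^2$
\cite[Theorems 7.7 and 8.4]{ns-exp}. Thus $p\nmid n_0$, and \eqref{branch} shows
that $\chi_W(A)\in\kappa_W\Oo$.

Put $x=e_0A$, so that $\dim x=k$. The automorphisms $d_l$ preserve dimensions
and therefore fix $e_0$; hence $x\in\Lambda_1$. Also $tx=x$, by Proposition
\ref{unit} (i). We claim that $x^p\in p\Lambda$.

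Let $\chi_W(e_0)=1$, so that $\chi_W\equiv\dim\pmod\fm$ on $\Lambda$. If $p$ did
not divide $\kappa_W$, then \eqref{idem} would give $\varepsilon_W\in\Lambda$,
and so $\dim\varepsilon_W\equiv1\pmod\fm$. This forces $W=\one$, whereas $p$
divides $\kappa_\one=n$. Hence $p\mid\kappa_W$. Since
$\kappa_W^2\varepsilon_W\in\Lambda$, we conclude that
$$x^3=\sum_{W:\ \chi_W(e_0)=1}\chi_W(A)^3\varepsilon_W\in p\Lambda .$$
As $p\geq3$, the claim follows.

By Lemmas \ref{congruence} and \ref{level} (ii), the element
$z=p^{-1}\sum_{i=1}^{p-1}P_1\Psi_ix$ lies in $\Lambda_{p^2}$. By \eqref{dims},
$\dim z=(p-1)k/p$. Therefore $s(p^2)\leq v_p(k)-1$, and Corollary \ref{bound}
gives $v_p(N)\leq2v_p(k)$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
In both cases there is a connected \'etale algebra $A\in\Z(\C)$ with
$$\dim A=[\C:\D],\qquad \Z(\C)_A^0\simeq\Z(\D).$$
We recall its construction. If $\D$ is a quotient, then $\D\simeq\C_A$ for such
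an algebra $A$ \cite[Proposition 5.1]{bn}, and $\Z(\C_A)\simeq\Z(\C)_A^0$ by
\cite[Corollary 4.5]{schauenburg}.

If $\D$ is a subcategory, take the algebra $A$ attached to it in
\cite[Theorem 4.10]{dmno}, so that $\Z(\C)_A$ is the relative center
$\Z_\D(\C)$. The center of this category is
$\Z(\C)\boxtimes(\Z(\C)_A^0)^{\rm rev}$ \cite[Corollary 3.30]{dmno}. It is also
$\Z(\C)\boxtimes\Z(\D)^{\rm rev}$, because $\Z_\D(\C)$ is Morita equivalent to
$\C\boxtimes\D^{\rm op}$. Comparing the centralizers of the factor $\Z(\C)$
gives the required equivalence.

The canonical Lagrangian algebra of $\Z(\D)$ is a Lagrangian algebra in $\Z(\C)$
containing $A$. Lagrangian algebras are of the form $I(\one)$ for suitable
fusion categories with center $\Z(\C)$ \cite[Section 4.2]{dmno}, so they have
trivial twist by \eqref{indicator}. Hence $\theta_A=\id$. Dimensions in
$\Z(\C)_A^0$ are positive, so its twist is the canonical one and $N_0=\FS\D$.
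Both assertions now follow from Theorem \ref{etale}. \qed

\begin{example}\label{sharp}
Let $G$ be cyclic of order $ak$, and let $\omega$ generate
$H^3(G,\mathbb C^\times)$. Its restriction to the subgroup $F$ of order $a$ is
again a generator. For $\C=\vect_G^\omega$ and $\D=\vect_F^\omega$ we have
$\FS\C=a^2k^2$ and $\FS\D=a^2$, by \cite[Theorem 9.2]{ns-exp}; see \cite{natale}
for odd order. Thus $\FS\C=[\C:\D]^2\FS\D$. When $4\mid a$, this is exactly the
bound in Theorem \ref{main} (i).
\end{example}

\subsection{Semisimple Hopf algebras}
Recall that $\exp H=\exp H^*$ \cite{eg-exp}.

\subsection*{Proof of Theorem \ref{main-hopf}}
If $K$ is a quotient of $H$, then $\Rep K$ is a fusion subcategory of $\Rep H$.
If $K$ is a Hopf subalgebra, then $\Rep K^*$ is a fusion subcategory of
$\Rep H^*$. In both cases the index is $[H:K]$, and Theorem \ref{main} applies.
\qed

\begin{corollary}\label{cor-kashina}
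Let $H$ be a semisimple Hopf algebra and let $p$ be a prime. Suppose that $H$
has a Hopf subalgebra or a quotient Hopf algebra $K$ such that
$$v_p(\lcm(8,\exp K))+v_p([H:K])\leq v_p(\dim K).$$
Then the $p$-part of $\exp H$ divides $\dim H$. In particular, Conjecture
\ref{conj} holds for $H$ if $\lcm(8,\exp K)\,[H:K]$ divides $\dim K$. \qed
\end{corollary}

For instance, suppose that the group-like elements of $H$ contain a subgroup
$(\Zz/2)^a$ and that $v_2(\dim H)\leq2a-3$. Then the conjecture holds for $H$ at
the prime $2$.

\subsection{Extensions}
We turn to extensions by finite groups and to extensions of Hopf algebras.

\subsection*{Proof of Theorem \ref{main-graded}}
The equivariantization $\D^G$ is Morita equivalent to the $G$-extension
$\D\rtimes G$ \cite[Proposition 3.2]{nikshych}, so they have the same center. We
may thus assume that $\C=\bigoplus_{g\in G}\C_g$ is faithfully graded, with
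trivial component $\D$.

Every simple object of $\C$ lies in one of the subcategories
$\C_{\langle g\rangle}=\bigoplus_{h\in\langle g\rangle}\C_h$, and its indicators
can be computed there. By the remark following \eqref{indicator}, $\FS\C$ is the
least common multiple of the numbers $\FS\C_{\langle g\rangle}$. Since
$[\C_{\langle g\rangle}:\D]$ is the order of $g$, the result follows from
Theorem \ref{main}. \qed

\begin{corollary}\label{cor-coprime}
Let $\mathbb C\to K\to H\to Q\to\mathbb C$ be an exact sequence of semisimple
Hopf algebras. Then $\exp H$ divides both
$$\lcm(8,\exp K)(\dim Q)^2\qquad\text{and}\qquad\lcm(8,\exp Q)(\dim K)^2 .$$
If $\dim K$ and $\dim Q$ are coprime, then $\exp H=\exp K\exp Q$.
\end{corollary}

\begin{proof}
The divisibilities are Theorem \ref{main-hopf} for $K$ and for $Q$. If
$p\nmid\dim Q$, that theorem gives $v_p(\exp H)=v_p(\exp K)$. Applied to
$\mathbb C\subseteq Q$, it also gives $v_p(\exp Q)=0$. The case $p\nmid\dim K$
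is symmetric.
\end{proof}

The number $8$ enters our argument only through \eqref{squares}.

\begin{question}
Does $\FS\C$ divide $[\C:\D]^2\FS\D$ also when the index is even and $8$ does
not divide $\FS\D$?
\end{question}

\begin{thebibliography}{99}

\bibitem{atiyah} M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J.
Math. Oxford \textbf{17} (1966), 165--193.

\bibitem{bjt} D. Barter, C. Jones and H. Tucker, \emph{Eigenvalues of rotations
and braids in spherical fusion categories}, J. Algebra \textbf{515} (2018).

\bibitem{bn} A. Brugui\`eres and S. Natale, \emph{Exact sequences of tensor
categories}, Int. Math. Res. Not. \textbf{2011}, 5644--5705.

\bibitem{cps} A. Czenky, J. Plavnik and A. Schopieray, \emph{On Frobenius--Schur
exponent bounds}, arXiv:2404.06643.

\bibitem{dmno} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt
group of non-degenerate braided fusion categories}, J. Reine Angew. Math.
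\textbf{677} (2013), 135--177.

\bibitem{dln} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in
conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem{etingof} P. Etingof, \emph{On Vafa's theorem for tensor categories},
Math. Res. Lett. \textbf{9} (2002), 651--657.

\bibitem{eg-exp} P. Etingof and S. Gelaki, \emph{On the exponent of
finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{6} (1999), 131--140.

\bibitem{eno} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion
categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem{joyal} A. Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R.
Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 177--182.

\bibitem{kashina} Y. Kashina, \emph{On the order of the antipode of Hopf
algebras in ${}^H_H\mathcal{YD}$}, Comm. Algebra \textbf{27} (1999), 1261--1273.

\bibitem{ksz} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, \emph{On higher
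Frobenius--Schur indicators}, Mem. Amer. Math. Soc. \textbf{181} (2006),
no.~855.

\bibitem{ko} A. Kirillov, Jr. and V. Ostrik, \emph{On a $q$-analogue of the
McKay correspondence and the ADE classification of
$\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171}
(2002), 183--227.

\bibitem{li} N. Li, \emph{Exponents of factorized groups and Kashina's
conjecture for group-theoretical Hopf algebras}, arXiv:2608.14972.

\bibitem{mueger} M. M\"uger, \emph{From subfactors to categories and topology
II}, J. Pure Appl. Algebra \textbf{180} (2003), 159--219.

\bibitem{natale} S. Natale, \emph{On the exponent of tensor categories coming
from finite groups}, arXiv:math/0511123.

\bibitem{ns-exp} S.-H. Ng and P. Schauenburg, \emph{Frobenius--Schur indicators
and exponents of spherical categories}, Adv. Math. \textbf{211} (2007), 34--71.

\bibitem{ns-cong} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and
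generalized Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010),
1--46.

\bibitem{nikshych} D. Nikshych, \emph{Non-group-theoretical semisimple Hopf
algebras from group actions on fusion categories}, Selecta Math. \textbf{14}
(2008), 145--161.

\bibitem{schauenburg} P. Schauenburg, \emph{The monoidal center construction and
bimodules}, J. Pure Appl. Algebra \textbf{158} (2001), 325--346.

\bibitem{sz} Y. Sommerh\"auser and Y. Zhu, \emph{Hopf algebras and congruence
subgroups}, Mem. Amer. Math. Soc. \textbf{219} (2012), no.~1028.

\end{thebibliography}

\end{document}
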